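# Interpolation for space curves via an inscribed polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atanasov proved that the normal bundle of a general space curve of degree $d\ge g+3$ and genus $g$ satisfies interpolation unless $(d,g)=(5,2)$. We give a short proof without induction. The theorem reduces to the nonvanishing of one explicit $2g\times 2g$ determinant, which depends on $g$ chords of a rational curve. For $g\ge3$ the determinant is visibly nonzero when the chords form a closed polygon. For $g=1,2$ the check takes a few lines.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. For $d\ge g+3$, the smooth connected curves of degree $d$ and genus $g$ in $\mathbb P^3$ form an irreducible family [E, KK], so one can speak of a general such curve $C$.

The normal bundle $N_C$ has rank $2$ and $\chi(N_C)=4d$. Following [A], the curve *satisfies interpolation* if $H^1(N_C)=0$ and $H^0(N_C(-D))=0$ for some sum $D$ of $2d$ distinct points. Since $\chi(N_C(-D))=0$ and $H^1(N_C(-D))$ surjects onto $H^1(N_C)$, these two conditions together are equivalent to
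$$H^1(N_C(-D))=0. \tag{1}$$

**Theorem** (Atanasov [A, Theorem 7.1]). *Let $g\ge0$ and $d\ge g+3$. A general smooth connected curve of degree $d$ and genus $g$ in $\mathbb P^3$ satisfies interpolation if and only if $(d,g)\ne(5,2)$.*

### Earlier proofs

Partial results were obtained by Ellingsrud–Hirschowitz [EH] and Perrin [P].

Atanasov degenerates $C$ to a general rational curve $R$ with $g$ chords. His main step shows that the normal bundle of the union is balanced on $R$. It starts from the theorem of Sacchiero and Ran that $N_R$ is balanced. It then resolves a rational map $R\times R\dashrightarrow\mathbb PN_R$, which requires the classical count of tangential trisecants. Finally, it adds the chords inductively, using elementary transformations of Hirzebruch surfaces.

Later work proves more general statements.

- Atanasov–Larson–Yang [ALY] treat nonspecial curves in every $\mathbb P^r$, and Larson–Vogt [LV] treat all Brill–Noether curves. Both use induction over a larger class of modified normal bundles.
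- Vogt [V] treats all Brill–Noether space curves, using Larson's theorem on $H^1(N_C(-2))$ [L]. Both papers take the theorem above as an input.
- Coskun–Larson–Vogt [CLV] determine when $N_C$ is stable or semistable, using three inductive degenerations and a list of base cases. Together with Raynaud's theorem on semistable bundles of rank two [R], this gives another proof.

See [CLV2] for a recent survey.

### What is new

The contribution is the proof. We keep Atanasov's degeneration and his distribution of the $2d$ points, but replace his main step by the elementary Lemma 2 below.

Passing to the conormal bundle turns the problem into a square linear system whose entries are polynomials in the endpoints of the chords. We may therefore test it on any endpoints, even ones for which the union is not a nodal curve. Taking the chords to be the sides of an inscribed $g$-gon settles all $g\ge3$ and all $d\ge g+3$ at once.

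The proof needs no elementary modifications, surface theory beyond a quadric, enumerative formulas or stability, and no earlier theorem on the splitting of normal bundles. Apart from the irreducibility that gives meaning to "general", it uses only Riemann–Roch, Serre duality, semicontinuity, and the standard smoothing of a nonspecial nodal curve.

Two ingredients have precedents. The fact that two independent conditions at colliding points amount to vanishing at that point appears in [ALY, Remark 3.4] and in [CLV, §2.4], where two chords are given a common endpoint. Computing the conormal bundle of a monomial curve from explicit relations is also a known technique; see [CR]. I have not found the polygon argument in the literature.

### Notation

Let $H$ be the hyperplane class and $V$ the space of linear forms on $\mathbb P^3$. On a smooth rational curve, $\mathcal O(m)$ denotes the line bundle of degree $m$. For a smooth or nodal curve $Y\subset \mathbb P^3$, put
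$$E_Y=N_Y^\vee(H)=(\mathcal I_Y/\mathcal I_Y^2)(H).$$
This is a vector bundle of rank $2$. If $Y$ is smooth, differentiation and the Euler sequence identify $E_Y$ with the subbundle of $V\otimes\mathcal O_Y$ whose fibre at $y$ consists of *the linear forms vanishing on the tangent line at $y$*.

## 2. A square linear system

Put $n=d-g-1\ge2$, and let $R\subset\mathbb P^3$ be the rational curve
$$t\longmapsto(1:t:t^n:t^{n+1}).$$
It is the graph of $t\mapsto t^n$ on the quadric $Q=\{x_0x_3=x_1x_2\}\cong\mathbb P^1\times\mathbb P^1$. It is smooth, has degree $n+1$, and spans $\mathbb P^3$. We name points of $R$ by their parameters.

Restriction to $R$ identifies $V$ with the space of polynomials $\langle1,s,s^n,s^{n+1}\rangle$. The fibre of $E_R$ at $t\in k$ then consists of those polynomials that vanish to order at least two at $s=t$. Two such polynomials are
$$
\begin{aligned}
A(t,s)&=s^n-nt^{n-1}s+(n-1)t^n,\\
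B(t,s)&=(n-1)s^{n+1}-nts^n+t^ns.
\end{aligned}
$$

**Lemma 1.** *The space $W=H^0(E_R\otimes\mathcal O(n+g-1))$ has dimension $2g$. It consists of the polynomials*
$$F(t,s)=a(t)A(t,s)+b(t)B(t,s),\qquad \deg a,\ \deg b\le g-1.$$

*Proof.* Since $A$ and $B$ have degree $n$ in $t$, they are sections of $E_R\otimes\mathcal O(n)$. They are independent at each finite $t$, because they have different degrees in $s$. At $t=\infty$ their values are the coefficients of $t^n$, namely $n-1$ and $s$, which are also independent. So $A$ and $B$ trivialize $E_R\otimes\mathcal O(n)$. Now twist by $\mathcal O(g-1)$. ∎

For $p\ne q$, the equation $F(p,q)=0$ says that the linear form $F(p,\cdot)$ vanishes on the chord $\overline{pq}$.

**Lemma 2.** *Suppose $(n,g)\neq(2,2)$. For general $(p_1,q_1,\dots,p_g,q_g)\in k^{2g}$, the only $F\in W$ satisfying*
$$F(p_i,q_i)=F(q_i,p_i)=0\qquad(1\le i\le g) \tag{2}$$
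*is $F=0$.*

*Proof.* If $g=0$, then $W=0$. Otherwise (2) is a system of $2g$ linear equations in $2g$ unknowns, and its determinant is a polynomial in the $p_i$ and $q_i$. It therefore suffices to find one point of $k^{2g}$, with repeated coordinates allowed, at which (2) forces $F=0$.

We use one observation. Since $R$ spans $\mathbb P^3$, the tangent line at any point $p\in k$ and two general points $u,v$ of $R$ together span $\mathbb P^3$. For such $p,u,v$,
$$F(p,u)=F(p,v)=0\ \Longrightarrow\ F(p,\cdot)=0\ \Longrightarrow\ a(p)=b(p)=0. \tag{3}$$

*Case $g\ge3$.* Take $p_1,\dots,p_g$ general and $q_i=p_{i+1}$, with indices modulo $g$, so that the chords form a closed polygon. Then (2) says that $F(p_i,p_{i-1})=F(p_i,p_{i+1})=0$ for every $i$. By (3), $a$ and $b$ vanish at all $g$ vertices. They have degree at most $g-1$, so both are zero.

*Case $g=2$.* Take the pairs $(1,u)$ and $(1,v)$, with $u,v$ general. By (3), $F=(t-1)(\alpha A+\beta B)$ for constants $\alpha,\beta$. The other two equations say that $\alpha A(t,1)+\beta B(t,1)$ vanishes at $t=u$ and $t=v$. Since $n\ge3$, the polynomials
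$$A(t,1)=(n-1)t^n-nt^{n-1}+1,\qquad B(t,1)=t^n-nt+(n-1)$$
are linearly independent: only the second has a linear term. Their values at two general points therefore form an invertible matrix, and $\alpha=\beta=0$.

*Case $g=1$.* Here $a$ and $b$ are constants. Take the pair $(1,0)$. Then $F(1,0)=(n-1)a$ and $F(0,1)=a+(n-1)b$, so $a=b=0$. ∎

## 3. The vanishing on a nodal curve

Assume $(d,g)\ne(5,2)$, which is the same as $(n,g)\neq(2,2)$. Choose general $p_1,q_1,\dots,p_g,q_g$, so that Lemma 2 applies, and let $L_i=\overline{p_iq_i}$. These chords have three properties.

- *They are pairwise disjoint*, because four general points of $R$ are not coplanar.
- *The line $L_i$ meets $R$ only at $p_i$ and $q_i$, and is not tangent there.* Indeed, $p_i^n\ne q_i^n$, so $L_i$ is not a ruling of $Q$. Hence it meets $Q$ transversally in exactly these two points.
- *The tangent lines to $R$ at $p_i$ and $q_i$ span $\mathbb P^3$.* This is an open condition, and it holds for the tangent lines $x_2=x_3=0$ at $0$ and $x_0=x_1=0$ at $\infty$.

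Thus $X=R\cup L_1\cup\dots\cup L_g$ is a connected nodal curve of degree $d$ and arithmetic genus $g$. Let $D$ be a sum of $2d$ distinct smooth points of $X$, with one on each $L_i$ and $2d-g$ on $R$.

**Proposition 3.** $H^1(N_X(-D))=0$.

*Proof.* Put $M=\omega_X(D-H)$. By Serre duality, we must show that every section $\sigma$ of $E_X\otimes M$ is zero. The dualizing sheaf $\omega_X$ has degree $0$ on $L_i$ and degree $2g-2$ on $R$. Hence
$$\deg M|_{L_i}=0,\qquad \deg M|_R=(2g-2)+(2d-g)-(n+1)=2g+(n+g-1).$$

For each component $Y$ of $X$, the inclusion $\mathcal I_X\subset\mathcal I_Y$ induces a map
$$\rho_Y\colon E_X|_Y\to E_Y.$$
It is an isomorphism away from the nodes, so it and its twists are injective on sections. The differential of a function vanishing on $X$ kills both tangent directions at a node. Therefore:

$(*)$ *At a node, every value of $\rho_Y$ is a linear form vanishing on the tangent lines to both branches.*

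*On the lines.* Since $M|_{L_i}$ is trivial, $\rho_{L_i}(\sigma|_{L_i})$ is a section of $V\otimes\mathcal O_{L_i}$, that is, a constant linear form. By $(*)$, it vanishes on the tangent lines to $R$ at $p_i$ and $q_i$. These span $\mathbb P^3$, so the form is zero. Hence $\sigma|_{L_i}=0$.

*On $R$.* We now know that $\sigma|_R$, as a section of $(E_X\otimes M)|_R$, vanishes at all $2g$ nodes. Dividing it by the equation of these $2g$ points gives a section $\tau$ of $E_X|_R\otimes\mathcal O(n+g-1)$. Put $F=\rho_R(\tau)\in W$. By $(*)$, the linear forms $F(p_i,\cdot)$ and $F(q_i,\cdot)$ vanish on $L_i$. So $F$ satisfies (2), and Lemma 2 gives $F=0$. Hence $\tau=0$ and $\sigma|_R=0$.

Thus $\sigma$ vanishes on every component of the reduced curve $X$, so $\sigma=0$. ∎

## 4. Proof of the theorem

**The case $(d,g)\neq(5,2)$.** Take $X$ as in §3. In the exact sequence
$$0\to\bigoplus_i\mathcal O_{L_i}(H-p_i-q_i)\to\mathcal O_X(H)\to\mathcal O_R(H)\to0,$$
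each summand on the left has degree $-1$, and the term on the right has degree $n+1$. So $H^1(\mathcal O_X(H))=0$.

A connected nodal curve in $\mathbb P^3$ with $H^1(\mathcal O_X(H))=0$ is a flat limit of smooth connected curves in $\mathbb P^3$ [HH, §1]. (One smooths the abstract curve, extends the line bundle $\mathcal O_X(H)$, and uses the vanishing of $H^1$ to extend the four coordinate sections.)

Let $U$ be the closure of the family of smooth connected curves of degree $d$ and genus $g$, taken in the open part of the Hilbert scheme that parametrizes curves with at worst nodes. Then $U$ is irreducible and contains $[X]$. Let $P\to U$ parametrize a curve $C$ together with $2d$ distinct smooth points, with sum $D$. This map is smooth, hence open.

Nodal curves are local complete intersections, so the bundles $N_C(-D)$ form a flat family over $P$. By semicontinuity, (1) holds on an open subset of $P$, and this subset is nonempty by Proposition 3. Its image is a dense open subset of $U$. Hence the general smooth curve satisfies interpolation.

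**The case $(d,g)=(5,2)$.** This is the familiar quadric obstruction. Since $h^0(\mathcal O_C(2H))=9<10$, the curve $C$ lies on a quadric. A smooth curve of genus $2$ is not planar, so the quadric has rank at least $3$ and at most one singular point. Its equation therefore gives an injection $\mathcal O_C(-2H)\hookrightarrow N_C^\vee$.

For every divisor $D$ of degree $10$, the line bundle $\omega_C(D-2H)$ has degree $2$. Serre duality and Riemann–Roch give
$$h^1(N_C(-D))=h^0(N_C^\vee\otimes\omega_C(D))\ge h^0(\omega_C(D-2H))\ge1.$$
So (1) fails. ∎

**Remark.** Atanasov also considers *strong* interpolation. For a space curve it asks that, whenever $2a+b\le4d$, one can impose $2a+b$ independent conditions on $H^0(N_C)$ by requiring a section to vanish at $a$ points and to lie in a prescribed line of the fibre at $b$ further points. As in [A], this follows at once from (1). Any $a$ points of $D$ leave a space of sections of dimension $4d-2a$. As long as a nonzero section remains, choose a new point where it does not vanish and a line in the fibre missing its value. Each such choice lowers the dimension by exactly one.
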